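# A short proof of the Girão–Ramos theorem on critical elliptic equations in cylinder type domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain positive and sign-changing solutions of $-\Delta u=|u|^{2^*-2}u+\mu|u|^{q-2}u$ in cylinder type domains by direct minimization. The proof uses no Palais–Smale sequences, defect measures, elliptic regularity or barriers. It needs no smoothness of the domain. Two complements remove a restriction on $q$ and show that the published statement needs a correction when $N=3$, $q\le4$ and $\mu$ is small.

## 1. Introduction

Let $N\ge3$, $2<q<p=2N/(N-2)$ and $\mu>0$. On an unbounded connected open set $\Omega\subset\mathbb R^N$, consider

$$-\Delta u=|u|^{p-2}u+\mu|u|^{q-2}u,\qquad u\in H^1_0(\Omega).\tag{P}$$

Write $x=(t,y)\in\mathbb R^\ell\times\mathbb R^{N-\ell}$ with $1\le\ell<N$. Put $\widehat A=\mathbb R^\ell\times A$ and $\Omega^t=\{y:(t,y)\in\Omega\}$. We always assume that $\Omega\subset\widehat G$ for a bounded open set $G$. The geometric hypotheses are as follows.

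- **(H)** $\widehat F\subset\Omega$ for a nonempty bounded Lipschitz domain $F$. For each $\delta>0$, the section $\Omega^t$ lies in the $\delta$-neighbourhood of $F$ when $|t|$ is large.
- **(H₀)** For each $\delta>0$, $\Omega^t\subset B_\delta(0)$ when $|t|$ is large.
- **(H′)** (H) holds, and there are $m>0$ and $0<a_1<a_0$ such that $(1+a|t|^{-m})F\subset\Omega^t$ for all $a\in[a_1,a_0]$ and all large $|t|$.

Functions are extended by zero. We write $|u|_r$ for the $L^r$ norm and $\|u\|=|\nabla u|_2$. By Poincaré's inequality, $\|\cdot\|$ is equivalent to the $H^1$ norm on $H^1_0(\widehat G)$. For $0\ne u\in H^1(\mathbb R^N)$ define

$$I(u)=\tfrac12\|u\|^2-\tfrac1p|u|_p^p-\tfrac\mu q|u|_q^q,\qquad M(u)=\max_{s\ge0}I(su).$$

Set $c(D)=\inf\{M(u):0\neq u\in H^1_0(D)\}$ for open $D$, and

$$c_0=c(\Omega),\qquad c_1=\inf\{M(u)+M(w):\ u,w\in H^1_0(\Omega)\setminus\{0\},\ uw=0\}.$$

These are the usual Nehari and nodal Nehari levels. A nonzero solution has $I(u)=M(u)\ge c_0$. A sign-changing solution has $I(u)=M(u^+)+M(u^-)\ge c_1$. Finally, let $S_*=S^{N/2}/N$, where $S$ is the best Sobolev constant.

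### Known results

For bounded domains, positive solutions go back to Brezis and Nirenberg [BN]. Nodal solutions of related critical problems go back to Cerami, Solimini and Struwe [CSS] and Tarantello [T]. In cylinder type domains, del Pino and Felmer [DF] treated subcritical equations, and Ramos, Wang and Willem [RWW] treated the critical equation with a linear perturbation.

Girão and Ramos [GR] state that, for every $\mu>0$, problem (P) has:

1. a positive least energy solution under (H) or (H₀);
2. a sign-changing solution under (H′) with $\Omega$ uniformly $C^{1,1}$, or under (H₀) with $q>(N+2)/(N-2)$.

Theirs is the only proof I know. It quotes the inequalities $c(\Omega)<S_*$ and $c(\widehat F)<S_*$ from [BN]; see Step 5 of [GR, Proposition 1.1]. When $N=3$ and $q\le4$, however, [BN] proves such inequalities only for large $\mu$. We make this condition explicit.

### Results

**Theorem 1 (the Girão–Ramos theorem).**

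**(a)** *Assume (H) or (H₀), and $c(\Omega)<S_*$. Then (P) has a positive and a negative solution of energy $c_0$.*

**(b)** *Assume either (H′) and $c(\widehat F)<S_*$, or (H₀) and $q>(N+2)/(N-2)$. Then (P) has a sign-changing solution of energy $c_1$.*

**(c)** *If $N\ge4$ or $q>4$, then $c(D)<S_*$ for every nonempty open $D$ and every $\mu>0$, so the energy conditions in (a) and (b) are automatic. If $N=3$ and $q\le4$, they hold for large $\mu$.*

The main contribution is the proof of Theorem 1 in §§2–4. It simplifies [GR] in three ways.

- It works with arbitrary minimizing sequences, so no Palais–Smale sequence has to be constructed near the nodal Nehari set.
- One observation about rays (Lemma 3) gives all three minimizers: on $\widehat F$, on $\Omega$, and the nodal one. It replaces the defect measures, the masses at infinity, and the approximation of $\widehat F$ by thicker cylinders.
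- One integration by parts (Lemma 5) replaces the pointwise decay theory, which in [GR] needs $L^\infty$ bounds, uniform $W^{2,r}$ estimates and barriers. This also removes the $C^{1,1}$ hypothesis.

The following two complements are not needed for Theorem 1. The first enlarges the range of $q$ in dimensions $3$, $4$ and $5$.

**Theorem 2.** *Under (H₀), the conclusion of Theorem 1(b) holds for every $\mu>0$ whenever $N\ge4$ or $q>4$.*

**Theorem 3.** *Let $N=3$ and $2<q\le4$. For small $\mu>0$, (P) has no positive solution in the slab $\mathbb R^2\times(-1,1)$, which satisfies (H). Moreover, for every $\Omega\subset\widehat G$ and all small $\mu>0$, neither $c_0$ nor $c_1$ is attained.*

Thus statement 1 is false as printed, and so is the attainment of $c_1$ [GR, Proposition 1.4] from which statement 2 is deduced. Theorem 1 covers every case in which the argument of [GR] is valid.

One case of the printed statement 2 is established neither in [GR] nor here: (H′) with $N=3$, $q\le4$ and $c(\widehat F)=S_*$. For small $\mu$, a nodal solution would need energy above $c_1$. The analogous problem with a linear perturbation was solved in the ball by Sun, Wei and Yang [SWY], who pose it as open for general strictly star-shaped domains.

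### Tools and credit

Besides the Sobolev and Rellich theorems and the strong maximum principle, the proof of Theorem 1 uses three standard facts.

- **Brezis–Lieb lemma [BL].** If $u_n$ is bounded in $L^r$ and $u_n\to u$ a.e., then $|u_n|_r^r=|u|_r^r+|u_n-u|_r^r+o(1)$.
- **Poincaré–Miranda theorem.** A continuous map from a square to $\mathbb R^2$ has a zero if, for $i=1,2$, its $i$th component has opposite signs on the two sides normal to the $i$th axis.
- **Zero extension [AF, Theorem 5.29].** Since $F$ is Lipschitz, a function in $H^1(\mathbb R^N)$ that vanishes a.e. outside $\mathbb R^\ell\times\overline F$ belongs to $H^1_0(\widehat F)$.

Minimizing directly with the Brezis–Lieb lemma is an idea of Lieb; see [BN, Lemma 1.2]. Lemma 2 is a known argument, as in [LWW]. The cube argument in Lemma 4 is due to Lions [Lio], and Lemma 5 is an estimate of Caccioppoli–Agmon type. The two test configurations in §4 are those of [GR].

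## 2. The functional $M$

For $X,Y>0$ and $Z\ge0$, consider the function $Xs^2/2-Ys^p/p-\mu Zs^q/q$ of $s\geq 0$. It increases strictly up to the unique positive root of

$$X=Ys^{p-2}+\mu Zs^{q-2},\tag{1}$$

and then decreases strictly. By the implicit function theorem, its maximum $\Phi(X,Y,Z)$ is smooth, up to and including $Z=0$. With $s$ the root of (1),

$$\nabla\Phi=(s^2/2,\,-s^p/p,\,-\mu s^q/q).\tag{2}$$

We have $M(u)=\Phi(\|u\|^2,|u|_p^p,|u|_q^q)$, and we call these arguments *the three integrals* of $u$. Let $s(u)$ be the corresponding root of (1). Then $s(u)=1$ exactly when $I'(u)u=0$. Also $M(\tau u)=M(|u|)=M(u)$ for $\tau>0$.

The dilation $T_\lambda u=\lambda^{-(N-2)/2}u(\cdot/\lambda)$ preserves the first two integrals. It multiplies the third by $\lambda^\beta$, where

$$\beta=N-q(N-2)/2\in(0,2).$$

Let $U=c_N(1+|x|^2)^{-(N-2)/2}$ be the Aubin–Talenti function, normalized so that $-\Delta U=U^{p-1}$. Then $\|U\|^2=|U|_p^p=K:=S^{N/2}$. Put $U_\varepsilon=T_\varepsilon U$. Below, $C$ and $\kappa$ denote positive constants.

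**Lemma 1.** *If $w\in H^1(\mathbb R^N)$, and $\varepsilon$ and $\|w-U_\varepsilon\|$ are small enough, then*
$$M(w)\le S_*+C\|w-U_\varepsilon\|^2-\kappa\varepsilon^\beta.$$

*Proof.* Put $h=w-U_\varepsilon$ and $a=\int\nabla U_\varepsilon\cdot\nabla h=\int U_\varepsilon^{p-1}h=O(\|h\|)$. Then

$$\|w\|^2=K+2a+\|h\|^2,\qquad |w|_p^p\ge K+pa,\qquad |w|_q^q\ge\kappa\varepsilon^\beta.$$

The second relation follows from convexity. The third holds because $T_{1/\varepsilon}w$ is close to $U$ in $L^p$, hence in $L^q(B_1)$. So $M(w)\le\Phi(K+2a+\|h\|^2,K+pa,\kappa\varepsilon^\beta)$.

Expand at $(K,K,0)$, where $s=1$ and $\Phi=S_*$. By (2), the terms linear in $a$ cancel. The remainder is $O(\|h\|^2+\varepsilon^{2\beta})$. ∎

The function $W_{\varepsilon,r}=(U_\varepsilon-U_\varepsilon|_{\partial B_r})^+$ lies in $H^1_0(B_r)$, and

$$\|W_{\varepsilon,r}-U_\varepsilon\|^2=\int_{|x|>r/\varepsilon}|\nabla U|^2\le C(\varepsilon/r)^{N-2}.$$

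Hence, when $\varepsilon$ and $\varepsilon/r$ are small,

$$c(B_r)\le S_*+C(\varepsilon/r)^{N-2}-\kappa\varepsilon^\beta.\tag{3}$$

**Proof of Theorem 1(c).** If $N\ge4$ or $q>4$, then $\beta<N-2$. Apply (3) to a fixed ball in $D$, with $\varepsilon$ small. For the last assertion, note that $M(w)\to0$ as $\mu\to\infty$ for any fixed $w\neq0$. ∎

**Lemma 2.** (i) *If $u$ attains $c(D)$ and $s(u)=1$, then $u$ solves (P) in $D$.*

(ii) *If $u_1,u_2\ge0$ attain $c_1$ and $s(u_1)=s(u_2)=1$, then $u=u_1-u_2$ solves (P).*

*Proof.* (ii) Suppose that $I'(u)\varphi<0$ for some $\varphi\in H^1_0(\Omega)$. For $s=(s_1,s_2)\in Q=[1-\delta,1+\delta]^2$, set

$$h_s=s_1u_1-s_2u_2+\operatorname{dist}(s,\partial Q)\,\varphi.$$

Near $u$, we have $I'(\cdot)\varphi<0$ and both sign parts are nonzero. So for small $\delta$ we have $h_s^\pm\ne0$ and

$$I(h_s)\le I(s_1u_1)+I(s_2u_2)\le c_1.$$

The first inequality is strict inside $Q$, and the second is strict on $\partial Q$.

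The continuous map $s\mapsto\big(I'(h_s^+)h_s^+,\,I'(h_s^-)h_s^-\big)$ has $i$th component $I'(s_iu_i)s_iu_i$ on $\partial Q$. This is positive for $s_i=1-\delta$ and negative for $s_i=1+\delta$. By Poincaré–Miranda the map has a zero. There $M(h_s^+)+M(h_s^-)=I(h_s)<c_1$, a contradiction.

(ii) implies nothing about (i) directly, but the same proof applies. Take $Q=[1-\delta,1+\delta]$ and $h_s=su+\operatorname{dist}(s,\partial Q)\varphi$. The function $s\mapsto I'(h_s)h_s$ changes sign, and at a zero we get $M(h_s)=I(h_s)<c(D)$. ∎

## 3. Compactness

**Lemma 3.** *Let $u_n\rightharpoonup u\ne0$ in $H^1_0(\widehat G)$ and $u_n\to u$ a.e. Suppose that $M(u_n)\to\alpha<M(u)$. Then $w_n=u_n-u$ satisfies*
$$\liminf\|w_n\|>0\qquad\text{and}\qquad\limsup M(w_n)<\alpha.$$

*Proof.* Let $\sigma=s(u)$. By weak convergence and the Brezis–Lieb lemma,

$$I(su)+I(sw_n)=I(su_n)+o(1)\le\alpha+o(1)\quad\text{uniformly for }s\in[0,\sigma].$$

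Taking $s=\sigma$ gives $\limsup I(\sigma w_n)<0$. Hence $\liminf\|w_n\|>0$, and $s(w_n)<\sigma$ for large $n$. Since $w_n$ is bounded, (1) also gives $s(w_n)\ge\sigma_0$ for some $\sigma_0>0$ and all large $n$.

Taking $s=s(w_n)$ now gives $M(w_n)\le\alpha-I(\sigma_0u)+o(1)$, where $I(\sigma_0u)>0$. ∎

Define the least cost of disappearing weakly:

$$b=\inf\Big\{\liminf M(w_n):\ w_n\rightharpoonup0\text{ in }H^1_0(\Omega),\ \liminf\|w_n\|>0\Big\}.$$

**Lemma 4.** (i) *Let $u_n\in H^1_0(\Omega)$, $\|u_n\|=1$ and $M(u_n)\to\alpha<b$. Then a subsequence converges weakly and a.e. to some $u\ne0$ with $M(u)\le\alpha$.*

(ii) *Under (H₀), $b\ge S_*$. Under (H), $b\le c(\widehat F)$; if moreover $b<S_*$, then $c(\widehat F)$ is attained and equals $b$.*

*Proof.* (i) Pass to a subsequence that converges weakly and a.e. to some $u$. The definition of $b$ gives $u\ne0$. If $M(u)>\alpha$, then by Lemma 3 the sequence $u_n-u$ contradicts the definition of $b$.

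(ii) Under (H), translating a fixed element of $H^1_0(\widehat F)$ to infinity shows that $b\le c(\widehat F)$.

Now suppose that $b<S_*$, under either hypothesis. The weak topology on the unit ball is metrizable, so a diagonal choice gives $u_n\rightharpoonup0$ with $\|u_n\|=1$ and $M(u_n)\to b$. By Sobolev's inequality,
$$M(u_n)\ge\Phi(1,S^{-p/2},|u_n|_q^q).$$
Since $\Phi(1,S^{-p/2},0)=S_*$, we get $\liminf|u_n|_q>0$. Summing the Sobolev inequality over the unit lattice cubes $Q$ gives

$$|u_n|_q^q\le C\sup_Q|u_n|_{L^q(Q)}^{q-2}.$$

By Rellich's theorem, there are therefore $z_n=(t_n,0)$ such that a subsequence of $u_n(\cdot+z_n)$ converges weakly and a.e. to some $\psi\ne0$. Since $u_n\rightharpoonup0$, we have $|t_n|\to\infty$.

Under (H₀) this forces $\psi=0$, a contradiction. Under (H) it forces $\psi=0$ outside $\mathbb R^\ell\times\overline F$, so $\psi\in H^1_0(\widehat F)$. Then $u_n-\psi(\cdot-z_n)$ lies in $H^1_0(\Omega)$ and tends weakly to $0$. If $M(\psi)>b$, Lemma 3 applied to $u_n(\cdot+z_n)$ shows that this sequence contradicts the definition of $b$. Thus $M(\psi)\le b\le c(\widehat F)\le M(\psi)$. ∎

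**Proof of Theorem 1(a).** If $c_0<b$, Lemma 4(i) gives a minimizer for $c_0$. Otherwise $b\le c_0<S_*$. Then Lemma 4(ii) gives $\psi\in H^1_0(\widehat F)\subset H^1_0(\Omega)$ with $M(\psi)=b\le c_0$, which is again a minimizer.

Taking the absolute value and multiplying by a constant, we obtain a minimizer $v\ge0$ with $s(v)=1$. It solves (P) by Lemma 2 and is positive by the strong maximum principle. The negative solution is $-v$. ∎

## 4. The sign-changing solution

**Lemma 5.** *Let $u$ solve (P) in an open set $D\subset\widehat G$. There is $R_0>0$ such that*

$$\|\eta u\|^2\le2\int|\nabla\eta|^2u^2\tag{4}$$

*for every bounded Lipschitz function $\eta$ that vanishes for $|t|\le R_0$. Moreover, for $\eta_R=\min\{1,(|t|/R-1)^+\}$ and every $k$, we have $\|\eta_Ru\|=O(R^{-k})$ as $R\to\infty$.*

*Proof.* Testing the equation with $\eta^2u$ gives

$$\|\eta u\|^2=\int|\nabla\eta|^2u^2+\int\big(|u|^{p-2}+\mu|u|^{q-2}\big)(\eta u)^2.$$

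For large $R_0$, the $L^p$ and $L^q$ norms of $u$ on $\{|t|>R_0\}$ are small. By Hölder and Sobolev, the last integral is then at most $\frac12\|\eta u\|^2$. This proves (4).

Since $|\nabla\eta_R|\le\eta_{R/2}/R$, (4) and Poincaré's inequality give $\|\eta_Ru\|\le(C/R)\|\eta_{R/2}u\|$ for $R\ge R_0$. Iterate this, using that $\|\eta_Ru\|$ is bounded for $R\ge1$. ∎

**Proof of Theorem 1(b).** In both cases $c_0<S_*$, by $\widehat F\subset\Omega$ or by part (c). So part (a) provides the positive solution $v$.

*Step 1. It suffices to prove*

$$c_1<c_0+b.\tag{5}$$

Take minimizing pairs $u_n,w_n\ge0$ for $c_1$, of norm one, such that $M(u_n)$ and $M(w_n)$ converge. By (5), each limit is at most $c_1-c_0<b$. Lemma 4(i) gives nonzero a.e. limits $u,w\ge0$ with $M(u)+M(w)\le c_1$, and clearly $uw=0$. By Lemma 2, $s(u)u-s(w)w$ is a sign-changing solution of energy $c_1$.

*Step 2. Proof of (5) under (H′).* By Lemmas 4(ii) and 2, there is a solution $\psi$ in $\widehat F$ with $M(\psi)=b$. The functions $v_R=(1-\eta_R)v$ and $\psi_R=(1-\eta_R)\psi$ vanish for $|t|\ge2R$. By Lemma 5, their three integrals differ from those of $v$ and $\psi$ by $O(R^{-m-1})$.

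Fix $L>2$ with $a_1(1+6/L)^m\le a_0$, and put $\lambda=1+a_1(LR)^{-m}$. If $LR\le|t|\le(L+6)R$, then $(\lambda-1)|t|^m\in[a_1,a_0]$. Hence $\lambda F\subset\Omega^t$ for these $t$, once $R$ is large.

For large $R$ we also have $T_\lambda\psi_R\in H^1_0(B_{3R}\times\lambda F)$. Its translate by $(L+3)R$ along a $t$-axis therefore lies in $H^1_0(\Omega)$, with support disjoint from that of $v_R$. The dilation multiplies the third integral by $\lambda^\beta\ge1+\kappa R^{-m}$ and preserves the other two. By (2),

$$c_1\le M(v_R)+M(T_\lambda\psi_R)\le c_0+b-\kappa R^{-m}+O(R^{-m-1}).$$

Taking $R$ large gives (5).

*Step 3. Proof of (5) under (H₀).* Let $x_0\in\Omega$ be a Lebesgue point of $|\nabla v|^2+v^2+v^p+v^q$. The integral of this function over $B_{2r}(x_0)$ is then $O(r^N)$. Put $\zeta_r=\min\{1,(|x-x_0|/r-1)^+\}$.

The function $\zeta_rv$ vanishes on $B_r(x_0)$, and its three integrals differ from those of $v$ by $O(r^{N-2})$. Using (3) with $\varepsilon=r^2$, we get

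$$c_1\le M(\zeta_rv)+c(B_r)\le c_0+S_*+Cr^{N-2}-\kappa r^{2\beta}.$$

The condition $q>(N+2)/(N-2)$ means that $2\beta<N-2$. Since $S_*\le b$, taking $r$ small gives (5). ∎

This completes the proof of Theorem 1.

## 5. First complement: proof of Theorem 2

Here $\beta<N-2$, and by Step 1 above it suffices to show that $c_1<c_0+S_*$. We place the bubble far out in $\Omega$, where $v$ is very small. Let $\lambda_1(D)=\inf\|\varphi\|^2/|\varphi|_2^2$, taken over $0\neq\varphi\in C_c^\infty(D)$.

**Claim.** *There are $k,\kappa>0$ such that, for all large $\Lambda$, every open set $D$ with $\lambda_1(D)<\Lambda$ satisfies $c(D)\le S_*-\kappa\Lambda^{-k}$.*

We average over translations, following an idea of Lieb [Lie]. Choose $\varphi\in C_c^\infty(D)$ with $|\varphi|_2=1$ and $\|\varphi\|^2<\Lambda$. Let $W=W_{\varepsilon,1}$. When $\varphi(z)\ne0$, put
$$w_z(x)=\varphi(z+x)W(x)/\varphi(z).$$
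This is a translate of an element of $H^1_0(D)$, and

$$\varphi(z)\nabla(w_z-W)(x)=\big(\varphi(z+x)-\varphi(z)\big)\nabla W(x)+W(x)\nabla\varphi(z+x).$$

Since $|\varphi(\cdot+x)-\varphi|_2\le|x|\,\|\varphi\|$, it follows that

$$\int_{\{\varphi\ne0\}}\varphi(z)^2\|w_z-W\|^2dz\le2\Lambda\int\big(|x|^2|\nabla W|^2+W^2\big)\le C\Lambda\int_{B_1}U_\varepsilon^2.$$

Fix $\gamma$ with $\beta<\gamma<\min\{2,N-2\}$. From $U^2\le C|x|^{-(N-2+\gamma)}$ we get $\int_{B_1}U_\varepsilon^2\le C\varepsilon^\gamma$. Also $\|W-U_\varepsilon\|^2\le C\varepsilon^\gamma$. So some $z$ satisfies $\|w_z-U_\varepsilon\|^2\le C\Lambda\varepsilon^\gamma$.

Take $\varepsilon=\Lambda^{-2/(\gamma-\beta)}$, so that $\Lambda\varepsilon^\gamma=\varepsilon^\beta/\Lambda$. Lemma 1 then proves the claim, with $k=2\beta/(\gamma-\beta)$.

**Conclusion of the proof.** Start from the radius $R_0$ that Lemma 5 gives for $v$, and define

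$$D_j=\Omega\cap\{|t|>R_j\},\qquad\Lambda_j=\lambda_1(D_j),\qquad R_{j+1}=R_j+2\Lambda_j^{-1/2}.$$

The sets $D_j$ are nonempty because $\Omega$ is unbounded. If $R_j$ were bounded, then $\Lambda_j$ would be bounded, contradicting the recursion. Hence $\sum\Lambda_j^{-1/2}=\infty$, and so $\Lambda_j\le\Lambda_{j+1}<j^4$ for infinitely many $j$.

Let $\theta_j$ be $0$ for $|t|\le R_j$, be $1$ for $|t|\ge R_{j+1}$, and be affine in $|t|$ in between. Put $e_j=\int_{D_j}v^2$. By (4),

$$\Lambda_je_{j+1}\le\Lambda_j|\theta_jv|_2^2\le\|\theta_jv\|^2\le\tfrac12\Lambda_je_j.$$

Thus $e_j\le2^{-j}e_0$. For the infinitely many $j$ found above, $\|\theta_jv\|\le Cj^22^{-j/2}$. When such a $j$ is large, the claim gives

$$c_1\le M((1-\theta_j)v)+c(D_{j+1})\le c_0+Cj^22^{-j/2}+S_*-\kappa j^{-4k}<c_0+S_*.\qquad∎$$

## 6. Second complement: proof of Theorem 3

We localize the nonexistence argument of [BN] for bounded star-shaped domains. Suppose that $u>0$ solves (P) in $\Sigma=\mathbb R^2\times(-1,1)$. By odd reflection and the standard Brezis–Kato regularity argument [S, Appendix B], $u\in C^2(\overline\Sigma)$. Let $g=-\partial_\nu u\ge0$ on $\partial\Sigma$. The constants below do not depend on $u$ or $\mu$.

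*The Pohozaev identity.* The vector field

$$\big(x\cdot\nabla u+\tfrac12u\big)\nabla u-x\big(\tfrac12|\nabla u|^2-\tfrac16u^6-\tfrac\mu qu^q\big)$$

has divergence $\mu(3/q-1/2)u^q$. Its outward normal component on $\partial\Sigma$ is $g^2/2$. Integrate the divergence against $1-\eta_R$ and let $R\to\infty$. The cutoff error tends to zero because $u\in H^1$. We obtain

$$\int_{\partial\Sigma}g^2=\mu\Big(\frac6q-1\Big)\int u^q.\tag{6}$$

*A reverse inequality.* Put $\rho=u+u^5+\mu u^{q-1}$ and $\Gamma(x)=e^{-|x|}/(4\pi|x|)$. The zero extension of $u$ satisfies $(1-\Delta)u=\rho-g\,d\sigma$ in $H^{-1}(\mathbb R^3)$. Therefore

$$u=\Gamma*\rho-\Gamma*(g\,d\sigma).$$

Since $u=0$ outside the slab,
$$h(t):=(\Gamma*\rho)(t,2)=(\Gamma*(g\,d\sigma))(t,2).$$
Young's inequality in $\mathbb R^2$ gives $\int h^2\le C\int_{\partial\Sigma}g^2$.

Fix $t$, and write $Q_t=B_1(t)\times(-1,1)$ and $h=h(t)>0$. Every $x\in Q_t$ is within distance $4$ of $(t,2)$. This gives $\int_{Q_t}u^5\le Ch$, and also

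$$u(x)\le(\Gamma*\rho)(x)\le C\int\big(1+|x-x'|^{-1}\big)\,\Gamma((t,2)-x')\,\rho(x')\,dx'.$$

For measurable $E\subset Q_t$ we have $\int_E(1+|x-x'|^{-1})\,dx\le C|E|^{2/3}$. Hence $\int_Eu\le Ch|E|^{2/3}$, and so

$$|Q_t\cap\{u>\tau\}|\le C\min\{1,(h/\tau)^3\}.$$

Integrating this distribution function gives $\int_{Q_t}u^2\le Ch^2$ and

$$\int_{Q_t}u^4\le\int_{Q_t}\min\{u,1/h\}^4+h\int_{Q_t}u^5\le Ch^2.$$

Now use $u^q\le u^2+u^4$, integrate in $t$, and apply (6):

$$\int u^q\le C\int h^2\le C\int_{\partial\Sigma}g^2\le C\mu\int u^q.$$

This is impossible for small $\mu$, which proves the first assertion.

*Non-attainment.* Any $\Omega\subset\widehat G$ lies in a dilate $\Sigma'$ of $\Sigma$. By scaling, $\Sigma'$ carries no positive solution for small $\mu$. Theorem 1(a) then gives $c(\Sigma')\ge S_*$. Moreover, $c(\Sigma')$ is not attained, since a minimizer would give a positive solution by Lemma 2.

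Hence $M(w)>S_*$ for every nonzero $w\in H^1_0(\Omega)$. On the other hand, (3) gives $c(B)\le S_*$ for every ball $B$. Using one ball in $\Omega$, and then two disjoint balls, we get $c_0=S_*$ and $c_1=2S_*$. Neither is attained. ∎
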